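\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\widehat{\alpha}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dt}{\partial_t}

\begin{document}

\begin{center}
{\LARGE Existence and non-uniqueness for a doubly nonlinear\\[0.2cm]
Cahn--Hilliard system with arbitrary monotone graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a Cahn--Hilliard system whose chemical potential contains two
maximal monotone graphs, one acting on the density and the other on its time
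derivative. We prove existence of solutions for every pair of graphs, even in
the absence of linear viscosity. No growth or smoothness condition is imposed on
the graphs, the source may be unbounded, and the initial datum may touch the
singularities of the potential. We also show that uniqueness is false in this
generality. With a piecewise linear viscosity and a Lipschitz source, it fails
for the double obstacle potential and for a convex potential of class
$C^{1,\theta}$, for every $\theta<1$, whereas it holds for $\theta=1$.
\end{abstract}

\section{Introduction}

The subject of this paper is the initial and boundary value problem
\begin{align}
 \dt u-\Delta\mu=0 \qquad&\text{in }\Omega\times(0,T),\label{eq1}\\
 \mu\in\sigma\dt u+\beta(\dt u)-\Delta u+\gamma(u)-Ku+g
   \qquad&\text{in }\Omega\times(0,T),\label{eq2}\\
 \partial_{\bf n}u=0,\quad\mu=0\qquad&\text{on }\partial\Omega\times(0,T),\label{eq3}\\
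 u(0)=u_0\qquad&\text{in }\Omega,\label{eq4}
\end{align}
for a \emph{density} $u$ and a \emph{chemical potential} $\mu$ in a
three-dimensional domain. The constants $\sigma$ and $K$ are nonnegative, $g$
is a source, and $\beta,\gamma$ are maximal monotone graphs with $0\in\beta(0)$.
The graph $\beta$ describes a nonlinear viscosity, dry friction, or a constraint
on the rate $\dt u$. The term $\gamma(u)-Ku$ stands for the derivative
$\psi'(u)$ of a potential, which may be polynomial, logarithmic or of obstacle
type. A derivation of the model from Gurtin's theory \cite{Gurtin} is given in
\cite{BCST1}.

The main difficulty is to estimate $\beta(\dt u)$ and $\gamma(u)$ separately.
Bonetti, Colli, Scarpa and Tomassetti \cite{BCST1} did so for $\sigma>0$ and
$\psi\in C^2(a,b)$, provided that either $\beta$ grows at most linearly, or
$(a,b)=\R$ and $|\psi''(r)|\le C(1+|r|^5)$. Similar alternatives appear in the
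work of Miranville and Schimperna \cite{MS} on Neumann conditions for $\mu$, and
in that of Scarpa \cite{Scarpa} on dynamic boundary conditions.

To our knowledge, the best results on \eqref{eq1}--\eqref{eq4} are those of the
sequel \cite{BCST2}. For $\sigma>0$, the growth conditions are removed there by a
maximum principle which keeps $u$ in a compact subset of $(a,b)$. This requires
$\psi\in C^2(a,b)$, a bounded source, and an initial datum separated from $a$ and
$b$. Thus it covers neither obstacle potentials nor all the sources admitted in
\cite{BCST1}. For $\sigma=0$, one of the two growth conditions is still assumed
in \cite{BCST2}.

We prove existence without any of these restrictions. Instead of confining $u$,
we estimate the part of $-\Delta u+\psi'(u)+g$ that exceeds the maximum of $\mu$.
Wherever this part is nonzero, $u$ is decreasing in time, and so the time
derivative of $\gamma(u)$ has a favorable sign, whatever $\gamma$ is.

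One would like to have uniqueness in the same generality. The abstract theory
\cite{CV} yields it when one of the two operators is linear, and the uniqueness
results in the papers above concern smooth potentials. We show that a
restriction is unavoidable: an arbitrarily small corner in the viscosity destroys
uniqueness for the double obstacle potential, and also for some potentials of
class $C^{1,\theta}$.

\section{Setting and main results}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$, and
let $T>0$. We write $Q_t:=\Omega\times(0,t)$, $Q:=Q_T$,
$r^\pm:=\max\{\pm r,0\}$, and
\begin{gather*}
 H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad V_0:=H^1_0(\Omega),\\
 W:=\{y\in H^2(\Omega):\ \partial_{\bf n}y=0\text{ on }\Gamma\}.
\end{gather*}
The norm and the scalar product of $H$ are denoted by $\|\cdot\|$ and
$(\cdot,\cdot)$. Our only structural assumption is
\begin{equation}\label{graphs}
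 \sigma,K\ge0,\qquad \beta,\gamma:\R\to2^{\R}\text{ are maximal monotone},
 \qquad 0\in\beta(0).
\end{equation}
We collect the viscous terms in the maximal monotone graph
$\alpha:=\sigma I+\beta$. Let $\ha$ and $\hg$ be proper, convex, lower
semicontinuous functions with $\partial\ha=\alpha$, $\ha(0)=0$ and
$\partial\hg=\gamma$. Both $\ha$ and its convex conjugate $\ha^*$ are
nonnegative, and $rs\le\ha(r)+\ha^*(s)$, with equality if and only if
$s\in\alpha(r)$. The data satisfy
\begin{equation}\label{data}
 g\in H^1(0,T;H),\qquad u_0\in W,\qquad
 \exists\,\eta_0\in H:\ \eta_0\in\gamma(u_0)\text{ a.e.~in }\Omega,
\end{equation}
and we set $z_0:=-\Delta u_0+\eta_0-Ku_0+g(0)\in H$.

A \emph{solution} is a quadruple $(u,\mu,\xi,\eta)$ such that
\begin{gather}
 u\in H^1(0,T;V),\qquad \mu\in L^\infty(0,T;V_0)\cap L^2(0,T;H^3(\Omega)),\label{s1}\\
 \xi,\eta\in L^\infty(0,T;L^1(\Omega)),\qquad
 \xi\in\alpha(\dt u),\quad\eta\in\gamma(u)\quad\text{a.e.~in }Q,\label{s2}\\
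 \dt u-\Delta\mu=0\quad\text{a.e.~in }Q,\qquad u(0)=u_0,\label{s3}\\
 \int_Q\nabla u\cdot\nabla\phi+\int_Q(\xi+\eta-Ku+g-\mu)\phi=0
 \quad\forall\,\phi\in L^2(0,T;V)\cap L^\infty(Q).\label{s4}
\end{gather}
In particular, $\Delta u\in L^\infty(0,T;L^1(\Omega))$ and \eqref{eq2} holds
almost everywhere. The solution is called \emph{strong} if
\begin{equation}\label{strong}
 u\in L^\infty(0,T;W),\qquad\xi,\eta\in L^\infty(0,T;H).
\end{equation}
In that case $u\in C^0(\overline Q)$, by \cite[Cor.~4]{Simon}.

\begin{thm}\label{thm1}
Assume \eqref{graphs}--\eqref{data} and $\sigma>0$. Then there is a strong
solution, which moreover satisfies
\begin{equation}\label{extra}
 u\in W^{1,\infty}(0,T;H),\qquad\mu\in L^\infty(0,T;H^2(\Omega)).
\end{equation}
\end{thm}

\begin{rmk}
Taking $\gamma=\psi'+KI$, we obtain the full conclusion of
\cite[Thms.~3.2 and~3.4]{BCST1} with neither growth condition. The assumptions
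that $g\in L^2(0,T;V)$, that $\psi$ is smooth and that $u_0$ is separated are also
dropped, as is the assumption $g\in L^\infty(Q)$ of \cite[Thm.~2.2]{BCST2}.
Our condition on $u_0$ is necessary for a strong solution to exist: let
$t\searrow0$ in \eqref{strong} and use the strong-weak closedness of $\gamma$.
\end{rmk}

To include $\sigma=0$ we need the initial compatibility condition
\begin{equation}\label{compat}
 \exists\,\mu_0\in V_0:\qquad\ha^*(\mu_0-z_0)\in L^1(\Omega).
\end{equation}
It is imposed with $\mu_0=0$ in \cite[Thm.~2.4]{BCST2}, and it is automatic if
$\sigma>0$, since then $\ha^*(s)\le s^2/(2\sigma)$. The graph $\alpha$ is the
union of its two \emph{branches}
\[
 \alpha_\pm:=\{(r,s):\ s\in\alpha(r),\ \pm r\ge0,\ \pm s\ge0\}.
\]
We call a branch \emph{slow} if $|s|\le C(1+|r|)$ on it, and \emph{fast} if
$|r|\le C(1+|s|)$ on it, for some constant $C$.

\begin{thm}\label{thm2}
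Assume \eqref{graphs}--\eqref{data} and \eqref{compat}. Then there is a solution.
If each branch of $\alpha$ is slow or fast, this solution is strong. If both
branches are fast, it also satisfies \eqref{extra}.
\end{thm}

Both branches are fast when $\sigma>0$, so Theorem~\ref{thm1} is a special case of
Theorem~\ref{thm2}. A branch is neither slow nor fast only if, along it, the
ratio $s/r$ has lower limit $0$ and upper limit $+\infty$ as $|r|\to\infty$.
Hence, also for $\sigma=0$ and any $\gamma$, we obtain strong solutions when
$\beta$ is the sign graph, a power, an exponential, or the subdifferential
$\partial I_J$ of the indicator function of a closed interval $J\ni0$.

The next statement combines Theorem~\ref{thm2} with arguments of known type
(cf.~\cite{BCST1,BCST2,Scarpa}).

\begin{thm}\label{thm3}
Assume \eqref{graphs}--\eqref{data} and \eqref{compat}, and let $D(\gamma)$ be an
open interval $(a,b)$. Suppose that either $\sigma>0$ and $\gamma$ is locally
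Lipschitz continuous, or $\gamma\in C^{1,1}_{\rm loc}(a,b)$. Then there is exactly
one strong solution in each of the following cases:
\begin{itemize}
\item[(i)] $(a,b)=\R$ and each branch of $\alpha$ is slow or fast;
\item[(ii)] both branches are fast, $g\in L^\infty(Q)$ and
$u_0(\overline\Omega)\subset(a,b)$.
\end{itemize}
\end{thm}

Our last result shows that uniqueness cannot be added to Theorem~\ref{thm1}, and
that Lipschitz continuity cannot be replaced by H\"older continuity in
Theorem~\ref{thm3}.

\begin{thm}\label{thm4}
Let $\sigma,\kappa>0$, $\beta(r)=\kappa\min\{r,0\}$ and $u_0=0$. Assume that
either
\begin{itemize}
\item[(i)] $\gamma=\partial I_{[0,1]}$ and $K\ge0$, or
\item[(ii)] $\gamma(r)=-(r^-)^\theta$ with $0<\theta<1$, and $K=0$.
\end{itemize}
Then, for every $\Omega$ and $T$, there is a Lipschitz continuous function $g$ on
$\overline Q$ for which the problem has two strong solutions satisfying
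\eqref{extra}, with different components $u$.
\end{thm}

\begin{rmk}
For $\kappa=0$ the component $u$ of a strong solution is unique for every
$\gamma$, as one sees by testing the difference of the equations by the
difference of the densities. Two questions are not settled here. We do not know
whether the solution is strong when $\sigma=0$ and a branch is neither slow nor
fast. Nor do we decide uniqueness for smooth singular potentials outside
case~(ii) of Theorem~\ref{thm3}, for instance with an unbounded source.
\end{rmk}

The letter $c$ denotes constants, possibly different at each occurrence, that do
not depend on the approximation parameters. The proofs are arranged as follows.
\begin{itemize}
\item We discretize time and regularize $\alpha$, leaving $\gamma$ unchanged
(Section~\ref{sec:approx}).
\item We bound the two nonlinear terms separately. The key step is the second
estimate of Section~\ref{sec:est}.
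\item We pass to the limit by an argument which needs only weak compactness
in $L^1(Q)$ (Section~\ref{sec:limit}).
\item We prove Theorems~\ref{thm3} and~\ref{thm4} in Sections~\ref{sec:uniq}
and~\ref{sec:non}. The latter rests on a rapidly oscillating positive subsolution
which starts from zero.
\end{itemize}

\section{The approximated problem}\label{sec:approx}

Let $G:H\to H^2(\Omega)\cap V_0$ be the inverse of $-\Delta$ with homogeneous
Dirichlet conditions. It preserves positivity and is bounded from $H$ to
$C^0(\overline\Omega)$. Since $V$ is compactly embedded in $H$ and $G$ is
injective, Ehrling's lemma gives, for every $\eps>0$,
\begin{equation}\label{ehr}
 \|y\|^2\le\eps\|\nabla y\|^2+C_\eps\|\nabla Gy\|^2\qquad\forall\,y\in V.
\end{equation}
Define $\Phi(y):=\frac12\|\nabla y\|^2+\int_\Omega\hg(y)$ for $y\in V$, and
$\Phi:=+\infty$ on $H\setminus V$. This functional is proper, convex and lower
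semicontinuous on $H$. It is classical (see \cite[Prop.~2.17]{Brezis}) that
$f\in\partial\Phi(y)$ if and only if
\begin{equation}\label{ell}
 y\in W,\qquad f=-\Delta y+\eta,\qquad\eta\in H,\qquad
 \eta\in\gamma(y)\text{ a.e.~in }\Omega.
\end{equation}
We shall use the following inequality of Brezis--Strauss type \cite{BS}.

\begin{lem}\label{lem:BS}
If \eqref{ell} holds, then $\|\eta\|\le\|f\|$ and
\[
 \int_\Omega(|\eta|-\ell)^+\le\int_\Omega(|f|-\ell)^+\qquad\forall\,\ell\ge0.
\]
\end{lem}
\begin{proof}
Let $S(s):=\operatorname{sign}s$ for $|s|>\ell$, and $S(s):=0$ otherwise. There
are a bounded nondecreasing function $\vartheta$ on $\R$ and a countable set
$\mathcal N$ such that, for $r\notin\mathcal N$, $\vartheta$ is continuous at $r$
and $\vartheta(r)=S(s)$ whenever $s\in\gamma(r)$. The mollifications $\vartheta_j$
of $\vartheta$ satisfy $(-\Delta y,\vartheta_j(y))\ge0$. As $\Delta y=0$ a.e.~on
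$\{y\in\mathcal N\}$, dominated convergence gives $(-\Delta y,S(\eta))\ge0$.
Hence $\int_{\{|\eta|>\ell\}}|\eta|\le\int_{\{|\eta|>\ell\}}|f|$, which implies
the second claim. The first follows by integrating in $\ell$.
\end{proof}

From here to the end of Section~\ref{sec:limit} we assume
\eqref{graphs}--\eqref{data} and \eqref{compat}. Let $\tau=T/N\le1$, and let
$\alpha_\tau$ be the Yosida approximation of $\alpha$ with parameter $\tau$. It is
nondecreasing and Lipschitz continuous, and $\alpha_\tau(0)=0$. Set
$g^n:=g(n\tau)$ and
\[
 u^{-1}=u^0:=u_0,\quad v^0:=0,\quad\eta^0:=\eta_0,\quad z^0:=z_0,\quad
 \mu^0:=\mu_0,\quad\xi^0:=\mu_0-z_0.
\]
For $n=1,\dots,N$ we look for $u^n\in W$ and $\eta^n\in H$, with
$\eta^n\in\gamma(u^n)$ a.e., such that
\begin{equation}\label{scheme}
 \mu^n=\xi^n+z^n,
\end{equation}
where
\begin{gather*}
 v^n:=\frac{u^n-u^{n-1}}\tau,\qquad\mu^n:=-Gv^n,\qquad\xi^n:=\alpha_\tau(v^n),\\
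 z^n:=-\Delta u^n+\eta^n-Ku^{n-1}+g^n.
\end{gather*}
To find them, let $\ha_\tau\ge0$ be the primitive of $\alpha_\tau$ vanishing at
$0$. The functional $\Psi(v):=\frac12\|\nabla Gv\|^2+\int_\Omega\ha_\tau(v)$ is
convex and of class $C^1$ on $H$. By \eqref{ehr},
\[
 y\mapsto\Phi(y)+\tau\Psi\big((y-u^{n-1})/\tau\big)+(g^n-Ku^{n-1},y)
\]
is coercive. It therefore has a minimizer $u^n$, whose Euler--Lagrange equation
is \eqref{scheme}.

Note that \eqref{scheme} holds for $n=0$ as well. For $n\ge1$ we have
\begin{gather}
 \xi^n\in\alpha(\tilde v^n),\qquad\text{where }\ \tilde v^n:=v^n-\tau\xi^n,\label{yos}\\
 z^n-z^{n-1}=-\tau\Delta v^n+\eta^n-\eta^{n-1}+\tau h^n,\qquad
 h^n:=\frac{g^n-g^{n-1}}\tau-Kv^{n-1}.\label{dz}
\end{gather}
Moreover, $(\eta^n-\eta^{n-1})v^n\ge0$ a.e.~in $\Omega$, because $\gamma$ is
monotone.

\section{Uniform estimates}\label{sec:est}

\subsection{The first estimate}

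We begin with a discrete form of the estimate in \cite[\S5.2]{BCST1}. Put
\[
 E^n:=\frac12\|\nabla\mu^n\|^2+\int_\Omega\ha^*(\xi^n)+\frac\tau2\|\xi^n\|^2,
\]
so that $E^0\le c$ by \eqref{compat}. We test the difference of \eqref{scheme}
at steps $n$ and $n-1$ by $v^n=\Delta\mu^n$. By \eqref{yos}, $v^n$ is a
subgradient of $s\mapsto\ha^*(s)+\tau s^2/2$ at $\xi^n$. Hence
\begin{equation}\label{dE}
 E^n-E^{n-1}+\tau\|\nabla v^n\|^2+(\eta^n-\eta^{n-1},v^n)\le\tau\|h^n\|\,\|v^n\|.
\end{equation}
Summing and using \eqref{ehr}, we obtain for $j\le N$
\[
 E^j+\sum_{n=1}^j\tau\|\nabla v^n\|^2\le c+c\sum_{n=1}^j\tau\|v^n\|^2
 \le c+\frac12\sum_{n=1}^j\tau\|\nabla v^n\|^2+c\sum_{n=1}^j\tau E^n.
\]
For small $\tau$, the discrete Gronwall lemma and elliptic regularity yield
\begin{equation}\label{est1}
 \max_n\big(E^n+\|u^n\|_V\big)+\sum_{n=1}^N\tau
 \big(\|v^n\|_V^2+\|\mu^n\|_{H^3(\Omega)}^2+\|h^n\|^2\big)\le c.
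\end{equation}
In particular, $\|v^n-\tilde v^n\|=\tau\|\xi^n\|\le c\sqrt\tau$.

\subsection{The second estimate}

Let
\[
 M:=\max_{1\le n\le N}\ \max_{\overline\Omega}\mu^n,\qquad p^n:=(z^n-M)^+.
\]
The number $M$ is finite and nonnegative, but we have no uniform bound on it at
this stage. Nevertheless, the following holds.

\begin{lem}\label{lem:key}
We have $\max_n\|p^n\|\le c$.
\end{lem}
\begin{proof}
For $n\ge1$, the function $z^n=\mu^n-\alpha_\tau(v^n)$ belongs to $V$, and so does
$p^n$. We test \eqref{dz} by $p^n$. On $\{z^n>M\}$ we have $\xi^n=\mu^n-z^n<0$,
hence $v^n<0$, and hence $\eta^n\le\eta^{n-1}$. Therefore
\[
 (\eta^n-\eta^{n-1},p^n)\le0.
\]
Since $\nabla v^n\cdot\nabla\xi^n\ge0$ almost everywhere, we also have
\[
 (-\Delta v^n,p^n)=\int_{\{z^n>M\}}\nabla v^n\cdot(\nabla\mu^n-\nabla\xi^n)
 \le\|\nabla v^n\|\,\|\nabla\mu^n\|.
\]
By the convexity of $r\mapsto\frac12((r-M)^+)^2$, it follows that
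\[
 \frac12\|p^n\|^2-\frac12\|p^{n-1}\|^2\le(z^n-z^{n-1},p^n)
 \le\tau\|\nabla v^n\|\,\|\nabla\mu^n\|+\tau\|h^n\|\,\|p^n\|.
\]
We sum over $n$ and use $\|p^0\|\le\|z_0\|$ and \eqref{est1}. This gives
$\max_n\|p^n\|^2\le c+c\max_n\|p^n\|$, and the claim follows.
\end{proof}

\subsection{Further estimates in the case of a fast branch}

Suppose that $\alpha_-$ is fast. By \eqref{yos} and \eqref{scheme},
\begin{equation}\label{fast}
 (v^n)^-\le c\big(1+(\xi^n)^-\big),\qquad
 (\xi^n)^-=(z^n-\mu^n)^+\le p^n+|\mu^n|+M.
\end{equation}
We claim that $\|(v^n)^-\|_{L^1(\Omega)}\le c$. Indeed, Young's inequality gives
\begin{equation}\label{young}
 Rs^-\le\ha^*(s)+\ha(-R)\qquad\forall\,s\in\R,\ R>0.
\end{equation}
If $D(\alpha)$ contains a negative number $-R$, then \eqref{young} and
\eqref{est1} bound $(\xi^n)^-$ in $L^1(\Omega)$, and the claim follows from
\eqref{fast}. Otherwise $\tilde v^n\ge0$, so that $(v^n)^-\le\tau|\xi^n|$, and the
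claim follows from \eqref{est1}.

Now we combine the two inequalities in \eqref{fast}, multiply by $(v^n)^-$ and
integrate. The claim, Lemma~\ref{lem:key} and \eqref{est1} give
$\|(v^n)^-\|^2\le c(1+M)+c\|(v^n)^-\|$, whence
\[
 \|(v^n)^-\|^2\le c(1+M).
\]
On the other hand $\mu^n\le G((v^n)^-)$, so that
\[
 M\le c\max_n\|(v^n)^-\|\le c(1+M)^{1/2}.
\]
Thus $M\le c$, and \eqref{fast} yields
\begin{equation}\label{est2}
 \|(\xi^n)^-\|+\|(v^n)^-\|\le c.
\end{equation}

\subsection{Further estimates in the remaining cases}

Suppose that $\alpha_-$ is not fast. Then $D(\alpha)$ is unbounded from below, so
$\ha(-R)$ is finite for every $R>0$. By \eqref{young} and \eqref{est1},
\[
 \int_\Omega\Big((\xi^n)^--\frac{\ha(-R)}R\Big)^+\le\frac cR\qquad\forall\,R>0.
\]
Hence the functions $(\xi^n)^-$ are uniformly integrable. If, in addition,
$\alpha_-$ is slow, then $\ha(-R)\le c(1+R^2)$. Optimizing in \eqref{young} we
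get $(s^-)^2\le c(1+\ha^*(s))$, and so $\|(\xi^n)^-\|\le c$.

The positive parts are estimated in the same way in terms of $\alpha_+$: it
suffices to change the sign of all unknowns and data, and to reflect both graphs
through the origin. Finally,
\[
 -\Delta u^n+\eta^n=(\mu^n+Ku^{n-1}-g^n)-\xi^n,
\]
and the term in parentheses is bounded in $H$. Lemma~\ref{lem:BS} thus shows
that, for every $\alpha$,
\begin{equation}\label{est3}
 \lim_{\ell\to\infty}\ \sup_{\tau}\ \max_{1\le n\le N}
 \int_\Omega\big((|\xi^n|-\ell)^++(|\eta^n|-\ell)^+\big)=0.
\end{equation}
If each branch is slow or fast, the same lemma and elliptic regularity give
\begin{equation}\label{est4}
 \max_{1\le n\le N}\big(\|\xi^n\|+\|\eta^n\|+\|u^n\|_{H^2(\Omega)}\big)\le c.
\end{equation}
If both branches are fast, we also have, by \eqref{est2},
\begin{equation}\label{est5}
 \max_{1\le n\le N}\big(\|v^n\|+\|\mu^n\|_{H^2(\Omega)}\big)\le c.
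\end{equation}

\section{The passage to the limit}\label{sec:limit}

For a sequence $(y^n)$, let $\bar y_\tau$ be the function equal to $y^n$ on
$((n-1)\tau,n\tau]$. Let $u_\tau$ be the piecewise affine interpolant of $(u^n)$.
Then $\dt u_\tau=\bar v_\tau$, and $\|u^n-u^{n-1}\|_V\le c\sqrt\tau$. By
\eqref{est1}, \eqref{est3} and the Ascoli and Dunford--Pettis theorems, along a
sequence $\tau\searrow0$ we have
\begin{gather*}
 u_\tau\to u\quad\text{weakly in }H^1(0,T;V)\text{ and strongly in }C^0([0,T];H),\\
 \bar u_\tau\to u\quad\text{weakly in }L^2(0,T;V)\text{ and a.e.~in }Q,\\
 \bar\mu_\tau\to\mu\quad\text{weakly star in }L^\infty(0,T;V_0)\cap L^2(0,T;H^3(\Omega)),\\
 \bar\xi_\tau\to\xi,\quad\bar\eta_\tau\to\eta\quad\text{weakly in }L^1(Q).
\end{gather*}
The limits satisfy \eqref{s1}, \eqref{s3} and \eqref{s4}, and
$\xi,\eta\in L^\infty(0,T;L^1(\Omega))$ by \eqref{est3}. When \eqref{est4} and
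\eqref{est5} are available, they give \eqref{strong} and \eqref{extra},
respectively. It remains to prove the two inclusions in \eqref{s2}.

By Egorov's theorem, $Q$ is, up to a null set, a countable union of sets on which
$u$ is bounded and $\bar u_\tau\to u$ uniformly. On each of them we can pass to
the weak $L^1$ limit in $(\bar\eta_\tau-s)(\bar u_\tau-r)\ge0$, for any fixed
$s\in\gamma(r)$. Letting $(r,s)$ range in a countable dense subset of the graph
and using maximality, we find $\eta\in\gamma(u)$ a.e.~in $Q$.

For the other inclusion we use the energy--dissipation inequality in Fenchel
form. Some care is needed, since $\xi\,\dt u$ and $\eta\,\dt u$ are not yet known
to be integrable. By \eqref{yos},
$\xi^nv^n\ge\xi^n\tilde v^n=\ha(\tilde v^n)+\ha^*(\xi^n)$. Testing \eqref{scheme}
by $\tau v^n$ therefore gives
\[
 \Phi(u^n)-\Phi(u^{n-1})+\tau\int_\Omega\big(\ha(\tilde v^n)+\ha^*(\xi^n)\big)
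 +\tau\|\nabla\mu^n\|^2\le\tau(Ku^{n-1}-g^n,v^n).
\]
We sum over $n$ and use weak lower semicontinuity, together with
$\|v^n-\tilde v^n\|\le c\sqrt\tau$ and $\int_Q|\nabla\mu|^2=-\int_Q\mu\,\dt u$.
It follows that $\Phi(u(\cdot))$ is bounded on $[0,T]$ and that, with
$f:=\mu+Ku-g\in L^2(Q)$,
\begin{equation}\label{edi}
 \int_Q\big(\ha(\dt u)+\ha^*(\xi)\big)+\Phi(u(T))-\Phi(u_0)\le\int_Qf\,\dt u.
\end{equation}

Extend $u$ by $u(T)$ for $t>T$, and put $d_h(t):=u(t+h)-u(t)$ for $0<h<T$. By
Jensen's inequality,
\begin{equation}\label{jensen}
 \int_Q\ha(d_h/h)\le\int_Q\ha(\dt u)<\infty,
\end{equation}
so $(\xi d_h)^+\in L^1(Q)$ by Young's inequality. Let $d_{h,j}$ be the truncation
of $d_h$ at the levels $\pm j$. It is admissible in \eqref{s4}, and since
$\eta\in\partial\hg(u)$ we obtain
\[
 \int_Q(f-\xi)d_{h,j}\le\int_0^T\big(\Phi(u+d_{h,j})-\Phi(u)\big)\,dt.
\]
Now let $j\to\infty$. On the left we apply monotone convergence to the positive
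and negative parts of $\xi d_{h,j}$. On the right dominated convergence applies,
because $u+d_{h,j}$ lies between $u$ and $u+d_h$. Thus
\begin{equation}\label{chain}
 \int_Q(f-\xi)\frac{d_h}h\le\Phi(u(T))-\frac1h\int_0^h\Phi(u(t))\,dt.
\end{equation}
Combining \eqref{edi}--\eqref{chain}, we arrive at
\[
 \int_Q\Big(\ha\Big(\frac{d_h}h\Big)+\ha^*(\xi)-\xi\frac{d_h}h\Big)
 \le\int_Qf\Big(\dt u-\frac{d_h}h\Big)+\Phi(u_0)-\frac1h\int_0^h\Phi(u(t))\,dt.
\]
As $h\searrow0$, we have $d_h/h\to\dt u$ in $L^2(Q)$, and a.e.~along a sequence.
By the lower semicontinuity of $\Phi$, the upper limit of the right-hand side is
at most $0$. The integrand on the left is nonnegative, so Fatou's lemma gives
$\ha(\dt u)+\ha^*(\xi)=\xi\,\dt u$ a.e.~in $Q$. This means that
$\xi\in\alpha(\dt u)$, and Theorems~\ref{thm1} and~\ref{thm2} are proved.

\section{Uniqueness}\label{sec:uniq}

We prove Theorem~\ref{thm3}. First, the strong solution $u_1$ just constructed
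takes values in a compact subset of $(a,b)$. In case~(i) this follows from its
continuity. In case~(ii) we use the discrete maximum principle of \cite{BCST2}.
By \eqref{est4}--\eqref{est5}, $|\mu^n+Ku^{n-1}-g^n|\le L$ for some $L$
independent of $n$ and $\tau$. If $b$ is finite, then $\gamma(r)\to+\infty$ as
$r\nearrow b$, by maximality. Choose $\bar b\in[\max u_0,b)$ with
$\gamma(\bar b)>L$. If $u^{n-1}\le\bar b$, then on $\{u^n>\bar b\}$ we have
$\xi^n\ge0$ and $\eta^n>L$, so that $-\Delta u^n<0$ there. Testing by
$(u^n-\bar b)^+$ gives $u^n\le\bar b$. By induction and passage to the limit,
$u_1\le\bar b$. The endpoint $a$ is treated likewise.

Let $u_2$ be another strong solution, and let $u,\mu$ denote the differences of
the corresponding components. Suppose that the largest time up to which $u$
vanishes is smaller than $T$, and move the time origin there. By continuity, for
small $t$ both solutions stay in a compact subset of $(a,b)$. Testing the
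difference of the equations by $\dt u$, we obtain
\begin{equation}\label{diff}
 \int_{Q_t}\big(|\nabla\mu|^2+\sigma|\dt u|^2\big)+\frac12\|\nabla u(t)\|^2
 \le-\int_{Q_t}\big(\gamma(u_1)-\gamma(u_2)-Ku\big)\dt u.
\end{equation}
If $\sigma>0$ and $\gamma$ is locally Lipschitz, this implies
$\|u(t)\|^2\le c\int_{Q_t}|\dt u|^2\le c\int_{Q_t}|u|^2$.

If $\gamma\in C^{1,1}_{\rm loc}(a,b)$, write $\gamma(u_1)-\gamma(u_2)=\ell u$,
where
\[
 \ell:=\int_0^1\gamma'(u_2+ru)\,dr\ge0,\qquad|\dt\ell|\le c(|\dt u_1|+|\dt u_2|).
\]
Integrating by parts in time, we bound the right-hand side of \eqref{diff} by
$\frac K2\|u(t)\|^2+c\int_0^t\|\dt\ell\|\,\|u\|_V^2$. Moreover,
$Gu(t)=-\int_0^t\mu$, so \eqref{ehr} gives
\[
 \frac{K+1}2\|u(t)\|^2\le\frac14\|\nabla u(t)\|^2+ct\int_{Q_t}|\nabla\mu|^2.
\]
Hence $\|u(t)\|_V^2\le c\int_0^t\|\dt\ell\|\,\|u\|_V^2$ for small $t$.

In both cases the Gronwall lemma shows that $u=0$ for small $t$, a contradiction.
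Thus $u_1=u_2$, and the equations then determine $\mu$, $\eta$ and $\xi$.

\section{Non-uniqueness}\label{sec:non}

We turn to Theorem~\ref{thm4}. Now $\alpha(r)=\min\{\sigma r,(\sigma+\kappa)r\}$
is Lipschitz continuous and positively homogeneous, and
\begin{equation}\label{aprop}
 \alpha(r)\le\sigma r,\qquad\alpha(r-r')\le\alpha(r)-\sigma r'
 \qquad\forall\,r\in\R,\ r'\ge0.
\end{equation}
We shall construct a function $w$, positive for $t>0$, such that $w(0)=0$ and
\[
 \alpha(\dt w)+G\dt w-\Delta w<0.
\]
The mechanism is as follows. Because of the corner of $\alpha$, narrow holes in
the graph of $w$ can be refilled by diffusion at little cost to their
surroundings. Digging and refilling such holes makes $G\dt w$ oscillate
throughout $\Omega$. Away from the holes, the corner turns this oscillation into
a net growth. Finer holes give faster cycles, so that infinitely many cycles fit
into a finite time.

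Let $\varphi>0$ be a first Dirichlet eigenfunction of $-\Delta$, with eigenvalue
$\lambda_1$. By Hopf's lemma, $\nabla\varphi\ne0$ on $\Gamma$, and so
\begin{equation}\label{hopf}
 |f|\le c\|f\|_{C^1(\overline\Omega)}\,\varphi
 \qquad\text{for all $f\in C^1(\overline\Omega)$ vanishing on $\Gamma$.}
\end{equation}
We use a fast space variable $y\in\TT:=\R/\mathbb Z$ and a fast time $s$.
Derivatives in these variables are written as subscripts, and
$\langle\cdot\rangle$ is the mean over $\TT$.

\subsection{The profile of a hole}

The first lemma is an elementary form of the anomalous decay of mass in
Barenblatt's equation of elasto-plastic filtration \cite{BaSi,KPV}.

\begin{lem}\label{lem:hole}
There are a smooth function $B\ge0$ on $\TT\times(0,1]$ and a constant $C_0\ge0$
such that
\[
 \alpha(-B_s)+B_{yy}\le C_0,
\]
and such that $m(s):=\langle B(\cdot,s)\rangle$ is nonincreasing and tends to
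$+\infty$ as $s\searrow0$.
\end{lem}
\begin{proof}
Let $\bar\sigma:=\sigma+\kappa/2$, so that
$\alpha(r)=\bar\sigma r-\frac\kappa2|r|$, and let
$\mathcal Lf:=f''+\frac{\bar\sigma}2(yf)'$. The function
$B^\circ(y,s):=s^{-(1+\nu)/2}f(y/\sqrt s)$ satisfies
$\alpha(-B^\circ_s)+B^\circ_{yy}\le0$ on $\R\times(0,1]$ provided that
\begin{equation}\label{profile}
 \mathcal Lf+\frac{\bar\sigma}2\nu f\le\frac\kappa4\,|\nu f+(yf)'|\qquad\text{on }\R.
\end{equation}
For $f_0(y):=\exp(-\bar\sigma y^2/4)$ we have $\mathcal Lf_0=0$ and
$(yf_0)'=(1-\bar\sigma y^2/2)f_0$. Choose $f_1\in C_c^\infty(\R)$ with
$f_1=f_1'=0$ and $f_1''=-1$ at the two points $\pm\sqrt{2/\bar\sigma}$. Then
$\mathcal Lf_1\le-1/2$ on a bounded open neighborhood $\mathcal O$ of these
points, while $|(yf_0)'|\ge c_0f_0$ outside $\mathcal O$, for some $c_0>0$.

Take $f:=f_0+\eps f_1$ and $\nu:=\eps^2$, with $\eps>0$ small. Then $f>0$, and
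the left-hand side of \eqref{profile} is negative on $\mathcal O$. Outside
$\mathcal O$ it is at most $c\eps f_0$, whereas the right-hand side is at least
$\frac\kappa4(c_0-c\eps)f_0$. So \eqref{profile} holds.

Let $\omega\in C_c^\infty(-\frac12,\frac12)$ be even, nonincreasing on
$[0,\frac12)$, and equal to $1$ near $0$. Let $B$ be the periodic extension of
$\omega B^\circ$. Then
$\alpha(-B_s)+B_{yy}\le2\omega'B^\circ_y+\omega''B^\circ$, which is bounded
thanks to the Gaussian decay of $f$. Finally,
$m(s)=s^{-\nu/2}\int_\R\omega(\sqrt s\,y)f(y)\,dy$ has the required properties.
\end{proof}

\subsection{A periodic subsolution}

For a function $Z=Z(x,y,s)$ we set
\[
 \cR[Z]:=\alpha(Z_s)+G\langle Z_s\rangle-Z_{yy},
\]
where $G$ acts in the variable $x$. Adding to $Z$ a function of $x$ alone does not
change $\cR[Z]$.

\begin{lem}\label{lem:cycle}
There is a smooth function $Z$ on $\overline\Omega\times\TT\times\R$ which is
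periodic in $s$, vanishes for $x\in\Gamma$, is independent of $y$ for $x$ near
$\Gamma$, and satisfies $\cR[Z]\le-3\varphi$.
\end{lem}
\begin{proof}
Take nonzero, nonnegative $\chi_1,\chi_2\in C_c^\infty(\Omega)$ with disjoint
supports. Take nonnegative $\pi_1,\pi_2\in C^\infty(\overline\Omega)$ with
$\pi_1+\pi_2=1$ and $\pi_i=0$ on $\operatorname{supp}\chi_i$. Let $J$ be the
inverse of $I-\sigma\Delta$ with Dirichlet conditions, and define
\[
 \rho_i:=J\chi_i,\qquad\varphi_i:=\sigma^{-1}(I-J)(\pi_i\varphi).
\]
These functions are smooth, vanish on $\Gamma$, and satisfy
\[
 (\sigma+G)\rho_i=G\chi_i,\qquad(\sigma+G)\varphi_i=\pi_i\varphi,\qquad
 \varphi_1+\varphi_2=(\sigma+\lambda_1^{-1})^{-1}\varphi.
\]
By the strong maximum principle and Hopf's lemma, $\rho_i$ is bounded below by a
positive multiple of $\varphi$. In view of \eqref{hopf}, we can fix $\eps>0$ such
that
\begin{equation}\label{rho}
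 \tilde\rho_i:=\rho_i-\eps\varphi_i\quad\text{satisfies}\quad
 \kappa\tilde\rho_i\ge\eps\varphi,\qquad i=1,2.
\end{equation}
Let $s_0\in(0,1)$. For each $i$ we define three stages, in each of which
$\cR[Z]\le0$.

\smallskip\noindent\emph{(a) Digging.} For $0\le s\le\delta$, let
\[
 Z:=\frac s\delta\big(m(s_0)\rho_i-\chi_iB(y,s_0)-\chi_i\big).
\]
The equation for $\rho_i$ gives
$\sigma Z_s+G\langle Z_s\rangle\le-\sigma\chi_i/\delta$, and
$|Z_{yy}|\le\chi_i\max|B_{yy}(\cdot,s_0)|$. By \eqref{aprop}, $\cR[Z]\le0$ if
$\delta=\delta(s_0)$ is small.

\smallskip\noindent\emph{(b) Refilling.} For $s_0\le s\le1$, let
\[
 Z:=m(s)\tilde\rho_i-\chi_iB(y,s)-\sigma^{-1}C_0\,s\,\chi_i.
\]
Since $m'\le0$, we have
\[
 G\langle Z_s\rangle\le m'G(\tilde\rho_i-\chi_i)
 =|m'|(\sigma\tilde\rho_i+\eps\pi_i\varphi).
\]
On $\operatorname{supp}\chi_i$ the function $\pi_i$ vanishes, and \eqref{aprop}
gives
\[
 \alpha(Z_s)\le\chi_i\alpha(-B_s)-\sigma|m'|\tilde\rho_i-C_0\chi_i.
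\]
Hence $\cR[Z]\le\chi_i(\alpha(-B_s)+B_{yy}-C_0)\le0$ there. Elsewhere
$\alpha(Z_s)=-(\sigma+\kappa)|m'|\tilde\rho_i$ and $Z_{yy}=0$, so that
$\cR[Z]\le|m'|(\eps\varphi-\kappa\tilde\rho_i)\le0$ by \eqref{rho}.

\smallskip\noindent\emph{(c) Leveling.} For $0\le s\le1$, let
\[
 Z:=-(1-s)\chi_iB(y,1)-C_1s\chi_i,\qquad
 C_1:=\max B(\cdot,1)+\sigma^{-1}\max|B_{yy}(\cdot,1)|.
\]
Then $\sigma Z_s\le-|Z_{yy}|$ and $G\langle Z_s\rangle\le0$, so $\cR[Z]\le0$.

\smallskip
We run (a), (b), (c) for $i=1$, and then for $i=2$. At each junction the terms
depending on $y$ agree. After translating in $s$ and adding functions of $x$, the
six stages thus form a continuous, piecewise smooth function $Z^\circ$ on an
interval $0\le s\le L$, with $Z^\circ(0)=0$ and $\cR[Z^\circ]\le0$. Its final value
does not depend on $y$ and equals
\[
 Z^\circ(L)=\sum_{i=1}^2\Big(\eps m(s_0)\varphi_i+m(1)\tilde\rho_i
 -\big(1+\sigma^{-1}C_0(1-s_0)+C_1\big)\chi_i\Big).
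\]
This is at least $\big(\eps m(s_0)(\sigma+\lambda_1^{-1})^{-1}-c\big)\varphi$, with
$c$ independent of $s_0$. By Lemma~\ref{lem:hole} we can fix $s_0$ so that
$Z^\circ(L)\ge2\varphi$. We then choose $C_2>0$ with
$|Z^\circ_{yy}|\le\sigma C_2\varphi$.

To remove the corners in $s$, take a smooth map $\vartheta$ of an interval
$[0,S]$ onto $[0,L]$ with $0\le\vartheta'\le1$ and $S-L\le1/C_2$. We require that
it take each junction value, including $0$ and $L$, on an interval of positive
length. Then
\[
 \tilde Z(s):=Z^\circ(\vartheta(s))-C_2\big(s-\vartheta(s)\big)\varphi
\]
is smooth, and $\tilde Z(S)\ge\varphi$. By \eqref{aprop} and the positivity of $G$,
\[
 \cR[\tilde Z]\le\vartheta'\,\cR[Z^\circ](\vartheta)
 -(1-\vartheta')\big(Z^\circ_{yy}(\vartheta)+\sigma C_2\varphi\big)\le0.
\]
The function $Z(s):=\tilde Z(s)-\frac sS\tilde Z(S)$ vanishes at $s=0$ and $s=S$,
and near these two points it is affine in $s$ with the same slope. Its periodic
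extension is therefore smooth, and $\cR[Z]\le-\sigma\varphi/S$ by \eqref{aprop}.
Multiplying $Z$ by $3S/\sigma$ completes the proof.
\end{proof}

\subsection{A subsolution starting from zero}

\begin{lem}\label{lem:sub}
There are $\lambda,t_0>0$ and $w\in C^\infty(\overline\Omega\times[0,t_0])$ such
that, setting $e(t):=\exp(-\lambda/(3t^3))$, for $0<t\le t_0$ we have $0<w\le1$,
$\partial_{\bf n}w=0$ on $\Gamma$, and
\begin{equation}\label{sub}
 \alpha(\dt w)+G\dt w-\Delta w\le-e(t).
\end{equation}
Moreover, $w$ and each of its derivatives are $O(t^{-q}e(t))$ as $t\searrow0$,
with $q$ depending on the order of the derivative. In particular, $w(0)=0$.
\end{lem}
\begin{proof}
Let $Z$ be as in Lemma~\ref{lem:cycle}. By \eqref{hopf} there is $A>0$ such that
$P:=A\varphi+Z$ satisfies $\varphi\le P\le c\varphi$ and
$|P_s|+|P_y|+|P_{yy}|\le c\varphi$. Since $\cR[P]\le-3\varphi$, we can fix
$\lambda>0$ so small that
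\begin{equation}\label{growth}
 \alpha(P_s+\lambda P)+G\langle P_s+\lambda P\rangle-P_{yy}\le-2\varphi.
\end{equation}
Set $k(t):=t^{-2}$ and $s(t):=-1/(3t^3)$. Then $s'=k^2$, $e'=\lambda k^2e$, and
$k'=o(k^2)$ as $t\searrow0$. Define
\[
 U(x,t):=P\big(x,k(t)x_1,s(t)\big),\qquad X:=\dt U+\lambda k^2U.
\]
All error terms below are uniform in $x$ as $t\searrow0$. Since $P_y=0$ for $x$
near $\Gamma$,
\[
 X=k^2(P_s+\lambda P)+o(k^2)\varphi,\qquad
 \Delta U=k^2P_{yy}+O(k)\varphi+O(1).
\]
The functions
\[
 x\mapsto\big(P_s+\lambda P-\langle P_s+\lambda P\rangle\big)\big(x,k(t)x_1,s(t)\big)
\]
are uniformly bounded. They tend to $0$ in the sense of distributions, as one
sees by taking a periodic primitive in $y$ and integrating by parts in $x_1$.
Hence they tend to $0$ weakly in $L^4(\Omega)$. As $G$ is compact from
$L^4(\Omega)$ to $C^1(\overline\Omega)$, \eqref{hopf} yields
$GX=k^2G\langle P_s+\lambda P\rangle+o(k^2)\varphi$. By \eqref{growth}, for small
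$t$ we thus have
\begin{equation}\label{almost}
 \alpha(X)+GX-\Delta U\le-k^2\varphi+c.
\end{equation}

It remains to correct $U$ near the boundary. Put
\[
 Y:=\sqrt{U^2+k^{-4}},\qquad w:=eY.
\]
Then $w>0$, and $\partial_{\bf n}w=0$ because $U=0$ on $\Gamma$. Since
$Y\ge k^{-2}=t^4$, every derivative of $Y$ is bounded by a power of $1/t$. This
proves the last assertions of the lemma, and also that $w\le1$ for small $t$.
Next, we have
\begin{gather*}
 0\le(1-U/Y)\varphi\le Y-U\le k^{-2},\\
 |\dt U|\le ck^2\varphi,\qquad|\Delta U|\le c(k^2\varphi+1).
\end{gather*}
Therefore
\begin{align*}
 e^{-1}\dt w&=\lambda k^2Y+\frac UY\,\dt U+\frac{4t^7}Y=X+O(1),\\
 e^{-1}\Delta w&=\frac UY\,\Delta U+\frac{|\nabla U|^2}{k^4Y^3}
 =\Delta U+\frac{|\nabla U|^2}{k^4Y^3}+O(1).
\end{align*}
Together with \eqref{almost}, these identities give a constant $C_3$ such that
\[
 e^{-1}\big(\alpha(\dt w)+G\dt w-\Delta w\big)
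 \le C_3-k^2\varphi-\frac{|\nabla U|^2}{k^4Y^3}.
\]
This proves \eqref{sub} where $k^2\varphi\ge C_3+1$. At the other points
$Y\le ck^{-2}$, and $x$ is within distance $O(k^{-2})$ of $\Gamma$. For small $t$
we have $\nabla U=\nabla_xP$ there. This gradient is bounded away from zero,
because $P\ge\varphi$ implies $|\nabla_xP|\ge|\nabla\varphi|>0$ on $\Gamma$. Hence
$|\nabla U|^2/(k^4Y^3)\ge k^2/c$, and \eqref{sub} holds at these points too if
$t_0$ is small.
\end{proof}

\subsection{The two solutions}

With $w$ as in Lemma~\ref{lem:sub}, define on $\overline\Omega\times[0,t_0]$
\[
 g:=Kw-\alpha(\dt w)-G\dt w+\Delta w.
\]
This function is Lipschitz continuous and, for some $q$,
\begin{equation}\label{gprop}
 g(0)=0,\qquad g\ge e(t),\qquad\|\dt g(t)\|\le ct^{-q}e(t).
\end{equation}
In both cases of Theorem~\ref{thm4} we have $0\in\gamma(w)$. Hence
$(w,-G\dt w,\alpha(\dt w),0)$ is a strong solution on $[0,t_0]$ satisfying
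\eqref{extra}, and its first component is positive for $t>0$.

In case (i) we have $-g\in(-\infty,0]=\gamma(0)$, so $(0,0,0,-g)$ is a second
solution.

In case (ii) we consider the auxiliary graph
$\tilde\gamma:=\gamma+\partial I_{(-\infty,0]}$. We apply the scheme of
Section~\ref{sec:approx} on $[0,t_0]$ with $\tilde\gamma$ and $g$, taking
$u_0=\eta_0=\mu_0=0$, so that $E^0=0$. Let $(u,\mu,\xi,\eta)$ be the resulting
strong solution; it satisfies \eqref{extra} and $u\le0$. We show that $u<0$
almost everywhere for small times. Set
\[
 R_j:=\max_{n\le j}\|u^n\|_{L^\infty(\Omega)},\qquad\cE_j:=\max_{n\le j}E^n.
\]
The slope of $\tilde\gamma$ on $[-R,0]$ is at least $\theta R^{\theta-1}$. Thus,
if $R_j>0$,
\[
 (\eta^n-\eta^{n-1},v^n)\ge\tau\theta R_j^{\theta-1}\|v^n\|^2\qquad\text{for }n\le j.
\]
By \eqref{dE} with $K=0$ and Young's inequality,
\[
 \cE_j\le cR_j^{1-\theta}\|\dt g\|_{L^2(Q_{j\tau})}^2,
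\]
and this is trivially true if $R_j=0$. Since $\alpha$ is bi-Lipschitz,
$\|v^n\|^2\le cE^n$, and hence $\|u^n\|\le c\,\cE_j^{1/2}$ for $n\le j$. The
Gagliardo--Nirenberg inequality
\[
 \|u^n\|_{L^\infty(\Omega)}\le c\|u^n\|^{1/4}\|u^n\|_{H^2(\Omega)}^{3/4}
\]
and \eqref{est4} now give $R_j\le c\,\cE_j^{1/8}$. Consequently
\[
 \|\mu^j\|_{L^\infty(\Omega)}\le c\|v^j\|\le c\,\cE_j^{1/2}
 \le c\|\dt g\|_{L^2(Q_{j\tau})}^{8/(7+\theta)}.
\]
Letting $\tau\searrow0$ and using \eqref{gprop}, we find
\[
 \|\mu(t)\|_{L^\infty(\Omega)}\le c\big(t^{-q}e(t)\big)^{8/(7+\theta)}
 \qquad\text{for a.e.~small }t.
\]
The exponent $8/(7+\theta)$ is larger than $1$. So there is $t_1\in(0,t_0]$ such
that $\mu<e\le g$ a.e.~in $Q_{t_1}$.

Almost everywhere on $\{u=0\}\cap Q_{t_1}$ we have $\dt u=0$ and $\Delta u=0$,
whence $\xi=0$ and $\eta=\mu-g<0$. Since $\tilde\gamma(0)=[0,+\infty)$, this set
must be null. Therefore $u<0$ and $\eta=\gamma(u)$ a.e.~in $Q_{t_1}$, and
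$(u,\mu,\xi,\eta)$ is a second solution of the original problem on $[0,t_1]$.

In both cases we have found two solutions on some interval $[0,t_1]$ which differ
on every initial subinterval, so we may assume $t_1\le T$. We translate $g$ and
both solutions to $[T-t_1,T]$ and extend them by zero to $[0,T-t_1]$. Since $g$
and both densities vanish at the initial time, this preserves the required
regularity. The proof of Theorem~\ref{thm4} is complete.

\end{document}
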